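\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Large Gowers-Host-Kra seminorms without cocycles]{Large values of the Gowers-Host-Kra seminorms without cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Gowers norms} on groups and intervals, and the \emph{Gowers-Host-Kra seminorms} on ergodic systems, are bounded by Lebesgue norms. Eisner and Tao showed that near-equality in the $L^\infty$ bound forces a function to be close to a polynomial phase, and that near-equality in the critical $L^p$ bound forces it to be close to a multiple of a polynomial phase on a coset.

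We give a short, self-contained proof of this classification in all five of their settings. The polynomial phase is found as the top eigenvector of an average of rank one operators, so no cocycle has to be trivialised or integrated. Intervals are reduced to cyclic groups by making the function periodic, and the coset comes from one inequality for an autocorrelation. Groups and systems are treated together, and the $L^\infty$ results have the optimal order of error.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniformity norms on groups, systems and intervals}

This paper gives a simpler proof of the classification, due to Eisner and Tao \cite{et}, of the functions with nearly maximal uniformity norm. We start with the definitions. An abelian group $G$ will act on the functions on a measure space $(X,\mu)$ by shifts $T^h$, in one of two ways.
\begin{itemize}
\item $X$ is a \emph{group}: $X=G$ is a second countable locally compact abelian group, $\mu$ is a Haar measure (of mass one if $G$ is compact), and $T^hf(x):=f(x-h)$.
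\item $X$ is a \emph{system}: $\mu$ is a probability measure, $T$ is an invertible ergodic measure-preserving map, $G=\Z$, and $T^hf:=f\circ T^{-h}$.
\end{itemize}
The symbol $\int_G\cdots dh$ denotes the Haar integral in the first case, and the Ces\`aro limit $\lim_{n\to\infty}\frac1n\sum_{h=1}^n$ in the second. Let $L^\infty_c(X)$ consist of the bounded measurable functions, with compact support if $X$ is a group. For $v,w\in L^\infty_c(X)$, Fubini's theorem or the mean ergodic theorem gives
\begin{equation}\label{erg}
\int_G\langle T^hv,w\rangle\,dh=\int_X v\,d\mu\int_X\overline w\,d\mu .
\end{equation}

\begin{definition}[Uniformity norms \cite{gowers,hk}]
For $f\in L^\infty_c(X)$ put $\partial_hf:=(T^hf)\overline f$ and
\begin{equation}\label{rec}
\|f\|_{U^1(X)}:=\Big|\int_Xf\,d\mu\Big|,\qquad
\|f\|_{U^k(X)}^{2^k}:=\int_G\|\partial_hf\|_{U^{k-1}(X)}^{2^{k-1}}\,dh\quad(k\ge2).
\end{equation}
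A \emph{$k$-cube} in $[N]:=\{1,\dots,N\}$ is a tuple $c=(x,h_1,\dots,h_k)\in\Z^{k+1}$ whose vertices $x+\omega\cdot h$, $\omega\in\{0,1\}^k$, all lie in $[N]$. For $f:[N]\to\C$ put
\begin{equation}\label{cube}
f[c]:=\prod_{\omega\in\{0,1\}^k}\mathcal C^{\omega_1+\dots+\omega_k}f(x+\omega\cdot h),\qquad \|f\|_{U^k([N])}^{2^k}:=\E_c f[c],
\end{equation}
where $\mathcal C$ is complex conjugation and $\E_c$ is the average over all $k$-cubes.
\end{definition}

The limits in \eqref{rec} exist and define seminorms \cite{gowers,hk}. On a finite group, \eqref{rec} unwinds to \eqref{cube} with $c$ ranging over $G^{k+1}$. In particular \eqref{cube} agrees with the definition of $U^k([N])$ in \cite{et}, which embeds $[N]$ in a large cyclic group. On compact groups, systems and intervals we clearly have $\|f\|_{U^k}\le\|f\|_{L^\infty}$. On all groups and systems we have the \emph{critical inequality}
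\begin{equation}\label{crit}
\|f\|_{U^k(X)}\le\|f\|_{L^{p_k}(X)},\qquad p_k:=\frac{2^k}{k+1},
\end{equation}
whose proof is recalled in Section \ref{mod-sec}. It extends the seminorm to $L^{p_k}(X)$.

Lebesgue norms on $[N]$ use normalised counting measure, and $e(t):=e^{2\pi it}$. We write $A\ll B$ or $A=O(B)$ if $|A|\le C_kB$ for a constant $C_k$ depending only on $k$. Null sets are ignored.

\subsection{Near-equality in the $L^\infty$ bound}

\begin{definition}[Polynomials]
A measurable map $P:X\to\R/\Z$ is a \emph{polynomial of degree $\le d$} if $\partial_{h_1}\cdots\partial_{h_{d+1}}e(P)=1$ for all\footnote{On groups, \cite{et} asks this for almost all $h_1,\dots,h_{d+1}$. This is equivalent, as translation is continuous in $L^1_{\mathrm{loc}}$.} $h_1,\dots,h_{d+1}\in G$. We then call $e(P)$ a \emph{phase of degree $\le d$}.
\end{definition}

The phases of degree $\le d$ form a shift-invariant multiplicative group. By ergodicity, those of degree $\le0$ are constant.

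\begin{theorem}[$L^\infty$ near-extremisers on compact groups and systems]\label{A}
Let $k\ge1$ and $\eps\ge0$, let $X$ be a compact group or a system, and let $\|f\|_{L^\infty(X)}\le1$.
\begin{enumerate}
\item (Extremisers) The norm $\|f\|_{U^k(X)}$ equals $1$ exactly when $f$ is a phase of degree $\le k-1$.
\item (Near-extremisers) If $\|f\|_{U^k(X)}\ge1-\eps$, then $\|f-e(P)\|_{L^2(X)}^2\ll\eps$ for some polynomial $P$ of degree $\le k-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[$L^\infty$ near-extremisers on intervals]\label{B}
Let $k,N\ge1$ and $\eps\ge0$, and let $\|f\|_{L^\infty([N])}\le1$.
\begin{enumerate}
\item (Extremisers) The norm $\|f\|_{U^k([N])}$ equals $1$ exactly when $f$ is the restriction of a phase of degree $\le k-1$ on $\Z$.
\item (Near-extremisers) If $\|f\|_{U^k([N])}\ge1-\eps$, then $\|f-e(P)\|_{L^2([N])}^2\ll\eps$ for some polynomial $P:\Z\to\R/\Z$ of degree $\le k-1$.
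\end{enumerate}
\end{theorem}

These are proved in Sections \ref{A-sec} and \ref{B-sec}. They contain \cite[Theorems 1.1--1.3]{et} (in the arXiv numbering), where the error is $o(1)$ in $L^1$ and $N$ is assumed large. The order $\eps$ cannot be improved, as the indicator of a set of measure $1-\eps$ shows. Over finite fields such results go back to \cite{blr,akklr}; see also \cite{tz}.

The proof in \cite{et} approximates most derivatives $\partial_hf$ by phases, and extends this to all $h$ by a sumset argument. The approximants obey a cocycle equation up to small errors. These errors are lifted to $\R$ and shown to form a coboundary, and the corrected cocycle is integrated, by a separate argument in each setting. The recent noncommutative version of Bao, Bri\"et, Castro-Silva, van Dordrecht and Helsen \cite{bao}, which also has a linear error term, follows the same plan.

We keep from \cite{et} the induction on $k$ and the use of the separation of polynomials, due to Bergelson, Tao and Ziegler \cite[Lemma C.1]{btz}, to show that the errors are constants. The other steps are replaced by three observations. First, \emph{every} derivative of a near-extremiser is a near-extremiser. Second, unimodular constants are invisible to a rank one operator $v\mapsto\langle v,w\rangle w$, so they need not be corrected. Third, one derivative suffices to make a near-extremiser on an interval nearly periodic.

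The twisted shifts that we use have a counterpart in \cite{bao}. Extracting exact structure from the spectrum of an averaged operator is a familiar idea, for instance from Gowers and Hatami \cite{gh}. Our lower bound for the top eigenvalue is analogous to the bounds for stabiliser fidelity in terms of commuting Weyl operators in \cite{gnw,gikl}.

\subsection{Near-equality in the critical bound}

\begin{definition}[Cosets]
A \emph{coset} in a group is a translate $C$ of a compact open subgroup $H$; we identify $C$ with the compact group $H$ by a translation. A \emph{coset} in a system is a measurable set $C$ such that, for some $m\ge1$, we have $T^mC=C$ and $C,TC,\dots,T^{m-1}C$ partition $X$; we regard $C$ as a system with shift $T^m$. In both cases $C$ carries the measure $\mu/\mu(C)$.
\end{definition}

The map $T^m$ is ergodic on $C$, because the first $m$ translates of a $T^m$-invariant set have $T$-invariant union.

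\begin{theorem}[$L^{p_k}$ near-extremisers on groups and systems]\label{Cthm}
Let $k\ge2$ and $p:=p_k$, let $X$ be a group or a system, and let $\|f\|_{L^p(X)}\le1$.
\begin{enumerate}
\item (Extremisers) The norm $\|f\|_{U^k(X)}$ equals $1$ exactly when $f=\mu(C)^{-1/p}1_Ce(P)$ for a coset $C$ and a polynomial $P$ of degree $\le k-1$ on $C$.
\item (Near-extremisers) If $\|f\|_{U^k(X)}\ge1-\eps$ with $0\le\eps<2^{-k-7}$, then there are such $C$ and $P$ with
\[
\|f-\mu(C)^{-1/p}1_Ce(P)\|_{L^p(X)}\ll\eps^{1/(4p^2)}.
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorems 1.4, 1.5]{et} with an explicit rate. (For larger $\eps$ the conclusion is trivial, provided $X$ has a coset at all.) It is proved in Sections \ref{mod-sec} and \ref{C-sec}. As in \cite{et}, we determine $|f|$ first and then apply Theorem \ref{A}. In \cite{et} the modulus is found by Fournier's method \cite{fournier}, using a stability theorem for H\"older's inequality, an inverse sumset theorem and, for systems, the Kronecker factor. The recent generalisation by Kova\v{c} and Rogers \cite{kr} takes that result as an input. We replace these tools by the inequality \eqref{gap}, which is close in spirit to the self-correction argument of \cite{blr}.

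The paper \cite{et} goes on to find the sharp constant in \eqref{crit} on $\R^n$ and a threshold for the $U^3$ norm. These are separate questions, which we do not consider.

\section{$L^\infty$ near-extremisers on compact groups and systems}\label{A-sec}

We prove Theorem \ref{A}. Write $\|\cdot\|$ for the $L^2(X)$ norm. Every abelian group has a translation-invariant mean $\E_h$ on its bounded functions. When $G=\Z$ we choose one that extends the Ces\`aro limit. When $G$ is compact, any such mean agrees with the Haar integral on continuous functions. So $\E_h$ may replace $\int_G dh$ in \eqref{erg} and \eqref{rec}, and no question of measurability in $h$ will arise.

For $|f|\le1$ define the \emph{defects}
\[
D_0(f):=1-\Re\int_Xf\,d\mu,\qquad D_k(f):=1-\|f\|_{U^k(X)}^{2^k}\quad(k\ge1).
\]
By \eqref{erg} and \eqref{rec}, we have $D_k(f)=\E_hD_{k-1}(\partial_hf)$ for all $k\ge1$.

\begin{lemma}[All derivatives are good]\label{all}
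If $|f|\le1$ and $k\ge1$, then $D_{k-1}(\partial_af)\le2D_k(f)$ for every $a\in G$.
\end{lemma}

\begin{proof}
For $k=1$, write $f=m+f_1$ with $m:=\int_X f\,d\mu$. Then
\[
\Re\langle T^af,f\rangle\ge|m|^2-\|f_1\|^2=2|m|^2-\|f\|^2\ge2|m|^2-1,
\]
as required. For $k\ge2$, apply the case $k-1$ to $\partial_hf$ and average over $h$, using $\partial_a\partial_h=\partial_h\partial_a$.
\end{proof}

\begin{lemma}[Separation of phases \cite{btz}]\label{sep}
A non-constant phase $q$ of degree $\le d$ satisfies $\|q-1\|\ge2^{1-d}$.
\end{lemma}

\begin{proof}
Induct on $d\ge1$. Suppose that every $\partial_hq$ is constant, as happens when $d=1$. By ergodicity one of these constants is not $1$, so $\int_Xq\,d\mu=0$ and $\|q-1\|=\sqrt2$. Otherwise some $\partial_hq$ is non-constant, and
$2^{2-d}\le\|\partial_hq-1\|=\|T^hq-q\|\le2\|q-1\|$.
\end{proof}

The following proposition is the heart of the paper. Its conclusion loses nothing in the induction.

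\begin{proposition}[Correlation with a phase]\label{main}
Let $k\ge1$ and $|f|\le1$, and suppose that $\delta:=D_k(f)<4^{-k}$. Then there is a phase $g$ of degree $\le k-1$ with
\[
|\langle f,g\rangle|^2\ge1-\delta=\|f\|_{U^k(X)}^{2^k}.
\]
\end{proposition}

\begin{proof}
For $k=1$ take $g=1$. Let $k\ge2$. By Lemma \ref{all}, the induction hypothesis applies to every $\partial_hf$. It gives a phase $\psi_h$ of degree $\le k-2$, which we rotate so that $r_h:=\langle\partial_hf,\psi_h\rangle\ge0$, with $r_h^2\ge1-D_{k-1}(\partial_hf)$. Define unitary operators $V_hv:=\overline{\psi_h}\,T^hv$ on $L^2(X)$. Then
\[
\langle V_hf,f\rangle=r_h,\qquad 1\ge\|f\|^2\ge r_h\ge r_h^2\ge1-2\delta,\qquad \E_hr_h^2\ge1-\delta .
\]
Hence $\|V_hf-f\|^2\le2-2r_h\le4\delta$ for every $h$. Also $\|f\|^2\ge1-\delta$, so that $\|1-|f|\|^2\le1-\|f\|^2\le\delta$.

For $a,h\in G$ we have $V_aV_h=qV_{a+h}$, where $q:=\psi_{a+h}\overline{\psi_a}\,T^a\overline{\psi_h}$ is a phase of degree $\le k-2$. Each of $V_a,V_h,V_{a+h}$ moves $f$ by at most $2\sqrt\delta$, so $\|qf-f\|\le6\sqrt\delta$. Therefore
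\[
\|q-1\|\le\|(q-1)f\|+2\|1-|f|\|\le8\sqrt\delta<2^{1-(k-2)}.
\]
By Lemma \ref{sep}, $q$ is constant. Thus $V_{a+h}$ is a unimodular scalar multiple of $V_aV_h$.

Now define a positive operator $K$ on $L^2(X)$ by
\[
\langle Kv,w\rangle:=\E_h\,\langle v,V_hf\rangle\langle V_hf,w\rangle .
\]
Replace $h$ by $a+h$ in the mean. The scalars cancel, and we find $K=V_aKV_a^*$, so $K$ commutes with every $V_a$. By Bessel's inequality, $K$ has trace at most $\|f\|^2\le1$. In particular $K$ is compact, and its largest eigenvalue $\lambda$ satisfies
\[
\lambda\ge\langle Kf,f\rangle=\E_hr_h^2\ge1-\delta>\tfrac12 .
\]
As the trace is at most $1$, this eigenvalue is simple. A corresponding unit eigenvector $g$ is therefore an eigenvector of every $V_a$. That is,
\[
T^ag=c_a\psi_ag\quad\text{for some constant $c_a$ with }|c_a|=1 .
\]
So $|g|$ is invariant, and $|g|=1$ by ergodicity. Then $\partial_ag=c_a\psi_a$ for all $a$, which shows that $g$ is a phase of degree $\le k-1$. Finally
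\[
1-\delta\le\lambda=\E_h|\langle V_h^*g,f\rangle|^2=|\langle g,f\rangle|^2 .\qedhere
\]
\end{proof}

If $D_k(f)<4^{-k}$, rotate the phase $g$ so that $\langle f,g\rangle\ge0$. Then $\|f-g\|^2\le2-2\langle f,g\rangle\le2D_k(f)$. If $D_k(f)\ge4^{-k}$, take $g=1$. In either case we have a phase $g$ of degree $\le k-1$ with
\begin{equation}\label{lin}
\|f-g\|^2\le4^{k+1}D_k(f).
\end{equation}
Since $\|f\|_{U^k(X)}\ge1-\eps$ implies $D_k(f)\le2^k\eps$, this proves part (2) of Theorem \ref{A}. Part (1) follows from the case $\eps=0$ and the fact, immediate from \eqref{rec}, that phases of degree $\le k-1$ have norm $1$.

\section{$L^\infty$ near-extremisers on discrete intervals}\label{B-sec}

We now deduce Theorem \ref{B} from \eqref{lin} for cyclic groups. Put
\[
D_k(f):=1-\|f\|_{U^k([N])}^{2^k}=\E_c(1-\Re f[c]).
\]
A phase of degree $\le k-1$ takes the value $1$ on every $k$-cube. So it suffices to find, whenever $|f|\le1$, a polynomial $P:\Z\to\R/\Z$ of degree $\le k-1$ with
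\begin{equation}\label{goal}
\|f-e(P)\|_{L^2([N])}^2\ll D_k(f).
\end{equation}

A cube is determined by any one vertex and its $k$ neighbours, so a given point occupies a given vertex of at most $N^k$ cubes. On the other hand, each $x\in[N]$ is the initial vertex of $\gg N^k$ cubes: take all $h_i$ pointing to the farther end of $[N]$, with $|h_i|\le(N-1)/(2k)$. Thus each vertex of a random cube has probability $O(1/N)$ of being a given point, and for the initial vertex this probability is also $\gg1/N$.

Write $f=|f|s$ with $|s|=1$. For a cube $c$ with initial vertex $x$ we have
\[
(1-|f(x)|)^2\le1-\Re f[c],\qquad 1-\Re s[c]\le2(1-\Re f[c]).
\]
Averaging gives $\|f-s\|_{L^2([N])}^2\ll D_k(f)$ and $D_k(s)\le2D_k(f)$. So we may assume that $|f|=1$. For unimodular functions $2D_k(f)=\E_c|1-f[c]|^2$, and changing one vertex at a time yields
\begin{equation}\label{lip}
D_k(g)\ll D_k(f)+\|f-g\|_{L^2([N])}^2\qquad(|f|=|g|=1).
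\end{equation}

We prove \eqref{goal} by induction on $k$. For $k=1$ we have $D_1(f)=1-|\E_xf(x)|^2$, and a constant $P$ works. If $N\le k$, interpolation gives $f=e(P)$ exactly. So let $k\ge2$ and $N>k$, and put $\delta:=D_k(f)$ and $L:=\lfloor N/(k+1)\rfloor\gg N$.

For each integer $M\in(L/2,L]$, let $f_M(x):=f(x+M)\overline{f(x)}$ on $[N-M]$. The $k$-cubes in $[N]$ with $h_k=M$ are the tuples $(c',M)$ with $c'$ a $(k-1)$-cube in $[N-M]$, and $f[(c',M)]=\overline{f_M[c']}$. There are $\gg N$ values of $M$, each with $\gg N^k$ cubes, so one of them has $D_{k-1}(f_M)\ll\delta$. Fix this $M$. By induction there is a polynomial $Q$ of degree $\le k-2$ with
\[
\|f_M-e(Q)\|_{L^2([N-M])}^2\ll\delta .
\]
By Newton's formula $Q$ is the reduction mod $1$ of a real polynomial of degree $\le k-2$. Hence $Q(x)=R(x+M)-R(x)\bmod1$ for a real polynomial $R$ of degree $\le k-1$. Multiplying $f$ by $e(-R)$ changes neither $\delta$ nor the validity of \eqref{goal}, so we may assume that
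\[
\sum_{x\in[N-M]}|f(x+M)-f(x)|^2\ll\delta N .
\]
Let $g$ be the $M$-periodic function that agrees with $f$ on $[M]$. Since $N/M\ll1$, the triangle inequality gives $\|f-g\|_{L^2([N])}^2\ll\delta$, and then \eqref{lip} gives $D_k(g)\ll\delta$.

As $(k+1)M\le N$, every tuple in $[M]^{k+1}$ is a cube in $[N]$. These tuples make up a proportion $\gg1$ of all cubes, and mod $M$ they run once through $(\Z/M\Z)^{k+1}$. So $g$ also has defect $O(\delta)$ as a function on $\Z/M\Z$. By \eqref{lin} there is a polynomial $P$ of degree $\le k-1$ on $\Z/M\Z$ with $\|g-e(P)\|_{L^2(\Z/M\Z)}^2\ll\delta$. Viewing $P$ as a periodic polynomial on $\Z$, we get the same bound in $L^2([N])$. This proves \eqref{goal}, and with it Theorem \ref{B}.

\section{The modulus of a critical near-extremiser}\label{mod-sec}

Let $X$ be any group or system. For a system, $\int_G dh$ now denotes the invariant mean of Section \ref{A-sec}. We first recall the proof of \eqref{crit}, which is by induction from the trivial case $k=1$.

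Let $k\ge2$ and $p:=p_k$, and let $f\in L^\infty_c(X)$ have $\|f\|_{L^p(X)}=1$. Put
\[
w:=|f|^p,\qquad u:=w^{1/2},\qquad \nu(h):=\langle T^hw,w\rangle,\qquad \varphi(h):=\langle T^hu,u\rangle .
\]
Then $0\le\varphi\le1$, and $\int_G\nu\,dh=1$ by \eqref{erg}. Since $\frac{p_{k-1}}{p_k}=\frac1k+\frac{k-1}k\cdot\frac12$, the induction hypothesis and H\"older's inequality give
\[
\|\partial_hf\|_{U^{k-1}(X)}^{2^{k-1}}\le\Big(\int_X(w\,T^hw)^{p_{k-1}/p_k}\,d\mu\Big)^k\le\nu(h)\varphi(h)^{k-1}.
\]
Therefore
\begin{equation}\label{hold}
\|f\|_{U^k(X)}^{2^k}\le\int_G\nu(h)\varphi(h)\,dh\le1,
\end{equation}
which proves \eqref{crit}. For a coset $C$, write $u_C:=\mu(C)^{-1/2}1_C$.

\begin{proposition}[Concentration on a coset]\label{coset}
Let $k\ge2$ and $\|f\|_{L^p(X)}=1$, where $p=p_k$. Suppose that $\delta:=1-\|f\|_{U^k(X)}^{2^k}<2^{-7}$. Then $u:=|f|^{p/2}$ satisfies $\|u-u_C\|_{L^2(X)}\ll\sqrt\delta$ for some coset $C$.
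\end{proposition}

\begin{proof}
Assume first that $f\in L^\infty_c(X)$, and keep the notation above. Let $d(h):=\|T^hu-u\|_{L^2(X)}$. Then $d$ is even and subadditive, and $d^2=2-2\varphi$. So \eqref{hold} gives
\begin{equation}\label{avg}
\int_G\nu(h)d(h)^2\,dh\le2\delta .
\end{equation}
Fix $a\in G$. By the Cauchy-Schwarz inequality,
\[
\langle T^h(u\,T^au),w\rangle\le\nu(h)^{1/2}\nu(h+a)^{1/2}.
\]
By \eqref{erg}, the left-hand side has integral $\varphi(a)$ in $h$. Multiply by the inequality $d(a)\le d(h)+d(h+a)$ and integrate. Using Cauchy-Schwarz again, together with \eqref{avg} and $\int_G\nu\,dh=1$, we obtain
\begin{equation}\label{gap}
\varphi(a)\,d(a)\le2\sqrt{2\delta}\qquad\text{for all }a\in G .
\end{equation}
Let $H:=\{\varphi>\frac12\}=\{d<1\}$. By \eqref{gap} we have $d\le\sqrt{32\delta}<\frac12$ on $H$, so subadditivity shows that $H$ is a subgroup. By \eqref{avg},
\begin{equation}\label{mass}
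\int_G1_H(h)\nu(h)\,dh\ge1-2\delta .
\end{equation}

We claim that $X$ has a partition into cosets such that the $H$-invariant functions are precisely those constant on each cell. If $X$ is a group, then $\varphi$ is continuous with compact support. So $H$ is open and compact, and we take its translates. If $X$ is a system, then $H\ne\{0\}$ by \eqref{mass}, so $H=m\Z$ for some $m\ge1$. By ergodicity every non-null $T^m$-invariant set has measure at least $1/m$. These sets are therefore the unions of finitely many atoms. By ergodicity again, $T$ permutes the atoms in a single cycle, so they are cosets. This proves the claim.

Every $h\in H$ preserves every cell $C$, so $1_H(h)\nu(h)\le\sum_C\langle T^h(1_Cw),1_Cw\rangle$ for all $h\in G$. By \eqref{mass} and \eqref{erg},
\[
1-2\delta\le\sum_C\Big(\int_Cw\,d\mu\Big)^2\le\max_C\int_Cw\,d\mu .
\]
Fix a cell $C$ attaining the maximum, and let $v$ be the orthogonal projection of $u$ onto the $H$-invariant functions. By the mean ergodic theorem, $v$ lies in the closed convex hull of $\{T^hu:h\in H\}$, so $\|u-v\|_{L^2(X)}^2\le32\delta$. Moreover $1_Cv=t\,u_C$ with $t:=\langle u,u_C\rangle\in[0,1]$. Hence
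\[
1-t^2=\|u-1_Cv\|_{L^2(X)}^2\le32\delta+\int_{X\setminus C}w\,d\mu\le34\delta,
\]
and $\|u-u_C\|_{L^2(X)}^2=2-2t\le68\delta$.

For general $f$, apply this to normalised truncations of $f$ that converge to $f$ in $L^p(X)$. We get cosets $C_n$ with $\limsup_n\|u-u_{C_n}\|_{L^2(X)}^2\le68\delta$, which suffices if $\delta>0$. If $\delta=0$, then $u_{C_n}\to u$. The functions $h\mapsto\langle T^hu_{C_n},u_{C_n}\rangle$ then converge uniformly. They are the indicators of the stabilisers of the $C_n$, so these stabilisers are eventually equal. Two cosets with the same stabiliser are equal or disjoint, since the stabiliser acts ergodically on each. So the sequence $C_n$ is eventually constant, and $u=u_{C_n}$ for large $n$.
\end{proof}

\section{$L^p$ near-extremisers on groups and systems}\label{C-sec}

It remains to prove Theorem \ref{Cthm}. Let $s$ be a bounded function on a coset $C$. Then $\partial_h(1_Cs)$ vanishes unless $h$ stabilises $C$, and the stabiliser has measure (or density) $\mu(C)$. By induction on $k$, \eqref{rec} gives $\|1_Cs\|_{U^k(X)}^{2^k}=\mu(C)^{k+1}\|s\|_{U^k(C)}^{2^k}$. In other words,
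\begin{equation}\label{scale}
\|\mu(C)^{-1/p}1_Cs\|_{U^k(X)}=\|s\|_{U^k(C)} .
\end{equation}
So the functions listed in part (1) are extremisers. The converse is the case $\eps=0$ of part (2), which we now prove.

By \eqref{crit} we have $\|f\|_{L^p(X)}\ge1-\eps$. Normalising $f$ moves it by at most $\eps$ and does not decrease its $U^k$ norm, so we may assume that $\|f\|_{L^p(X)}=1$. Proposition \ref{coset} applies with $\delta\le2^k\eps<2^{-7}$ and provides a coset $C$. Write $f=|f|s$ with $|s|=1$, and put $F:=\mu(C)^{-1/p}1_Cs$. Since $|a-b|^p\le|a^p-b^p|$ for $a,b\ge0$, we have
\[
\|f-F\|_{L^p(X)}^p\le\|u^2-u_C^2\|_{L^1(X)}\le2\|u-u_C\|_{L^2(X)}\ll\eps^{1/2}.
\]
By \eqref{scale}, \eqref{crit} and the triangle inequality, $\|s\|_{U^k(C)}\ge1-O(\eps^{1/(2p)})$. Theorem \ref{A}, applied on $C$, now gives a polynomial $P$ of degree $\le k-1$ with $\|s-e(P)\|_{L^2(C)}\ll\eps^{1/(4p)}$. As $|s-e(P)|\le2$, it follows that
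\[
\|F-\mu(C)^{-1/p}1_Ce(P)\|_{L^p(X)}^p=\|s-e(P)\|_{L^p(C)}^p\le2^{p-1}\|s-e(P)\|_{L^2(C)}\ll\eps^{1/(4p)} .
\]
Combining the last two displays completes the proof of Theorem \ref{Cthm}.

\end{document}
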